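# A short proof of Kunen's theorem on differentiable isomorphisms of ℵ₁-dense sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunen proved under PFA that, for any $\aleph_1$-dense $D,E\subseteq\mathbb R$, some everywhere differentiable increasing homeomorphism with bounded derivative maps an $\aleph_1$-dense set $D^*\subseteq D$ onto $E$ and has derivative zero on $D^*$. We give a short, self-contained proof. The inverse homeomorphism is Pompeiu's classical function plus an increasing correction, and the correction is added by a forcing whose only side constraint is one inequality. We also show in ZFC that $D^*=D$ cannot always be achieved, answering a question in Kunen's preprint.

## 1. Introduction

A set of reals is *$\aleph_1$-dense* if it meets every nonempty open interval in exactly $\aleph_1$ points. "Increasing" means strictly increasing, and a *rational interval* is a nonempty open interval with rational endpoints. The Proper Forcing Axiom (PFA) says that any $\aleph_1$ dense subsets of a proper poset are met by a filter.

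### Known results

Baumgartner [2, 3] proved that under PFA any two $\aleph_1$-dense sets are order-isomorphic. Avraham and Shelah [1] showed that $\mathrm{MA}(\aleph_1)$ does not suffice. Kunen [7] showed that the isomorphism cannot in general be $C^1$. His main result, Theorem 1.6 of [7], is the following positive theorem. All our references to [7] are to the 2009 arXiv version.

**Theorem 1 (Kunen).** *Assume PFA, and let $D,E\subseteq\mathbb R$ be $\aleph_1$-dense. There are an increasing bijection $f:\mathbb R\to\mathbb R$ and an $\aleph_1$-dense $D^*\subseteq D$ such that $f(D^*)=E$ and:*

1. *$f'(x)$ exists and $0\le f'(x)\le 1$ for every $x\in\mathbb R$;*
2. *$f'(d)=0$ for every $d\in D^*$.*

Kunen states the bound as $2$ and observes that it can be rescaled. Later work treats absolutely continuous isomorphisms [8] and Lipschitz variants on Baire and Cantor space [10], but the original proof is the only proof of Theorem 1 that I know of.

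That proof builds the Katznelson–Stromberg construction of derivatives [5] into Baumgartner's forcing. A condition carries a finite isomorphism and four finite sequences of real functions. It is subject to thirteen clauses, and three more define the order. Amalgamating two conditions [7, Lemma 5.8] takes several pages of estimates.

### What is new

We do not construct a derivative by forcing. We write $f^{-1}=h+u$, where $h$ is a translate of Pompeiu's function. Where $h'=+\infty$, adding an increasing $u$ cannot change the derivative. It is therefore enough that $u'=0$ at the remaining points. This reduces Theorem 1 to the following selection theorem.

**Theorem 2.** *Assume PFA. Let $E$ be $\aleph_1$-dense, let $F\subseteq\mathbb R\setminus E$ be an $F_\sigma$ set, and for each $e\in E$ let $Y_e$ be $\aleph_1$-dense. There is a continuous increasing $u:\mathbb R\to\mathbb R$ such that*
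$$u(e)\in Y_e\quad(e\in E),\qquad u'(x)=0\quad(x\in F).$$

A condition in our forcing for Theorem 2 is a finite increasing function together with a weight. The constraint is that one lower Riemann–Stieltjes sum is less than $1$. The amalgamation estimates are replaced by the continuity of this finite sum. We need no approximating functions, slope bounds or elementary submodels.

Sections 2 and 3 contain the whole proof of Theorem 1. We quote neither Baumgartner's theorem nor any lemma of [7]. Beyond the basics of forcing, we use only that a countably closed forcing followed by a ccc forcing is proper [3].

Kunen asks in [7] whether one can make $D^*=D$. Section 4, which is independent of the rest, shows that one cannot. I know of no earlier answer.

**Theorem 3 (ZFC).** *There are $\aleph_1$-dense $D,E$ such that no differentiable injection $f:\mathbb R\to\mathbb R$ satisfies $f(D)\subseteq E$.*

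### Borrowed ideas

Lemma 4 is Pompeiu's construction [9]. Translating his function by a Baire category argument is a device used by Ciesielski [4]. Diagonalizing under CH and collapsing the continuum are Baumgartner's methods [2, 3], and the induction in Lemma 5 is a stripped-down form of the one in [7, Lemma 5.3]. Side conditions with a numerical budget are used in [8] to obtain absolute continuity. The coding in Section 4 is a variant of that in [7, §2], which extends work of Kubiś and Vejnar [6].

## 2. Theorem 2 implies Theorem 1

**Lemma 4 (Pompeiu).** *There is a continuous $h:\mathbb R\to\mathbb R$ such that $h(y)-h(x)\ge y-x$ for $x<y$, the derivative $h'(x)\in[1,+\infty]$ exists at every $x$, and $G=\{x:h'(x)=+\infty\}$ is a dense $G_\delta$ set.*

*Proof.* Enumerate $\mathbb Q$ as $(q_n)$, put $c_n=2^{-n}/(1+|q_n|)$, and let
$$h(x)=x+\sum_n c_n(x-q_n)^{1/3},\qquad g(x)=1+\sum_n\frac{c_n}{3}|x-q_n|^{-2/3}\in[1,+\infty].$$
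The first series converges locally uniformly and its terms are increasing. This gives continuity and the stated inequality. The function $g$ is lower semicontinuous, so $\{g=+\infty\}=\bigcap_N\{g>N\}$ is a $G_\delta$ set, and it contains $\mathbb Q$. It remains to prove $h'=g$.

The difference quotient at $x$ of each term of $h$ is nonnegative and tends to the corresponding term of $g(x)$. So the lower derivative of $h$ at $x$ is at least every partial sum of $g(x)$. This settles the case $g(x)=+\infty$.

Suppose $g(x)<\infty$. For $y\ne x$, put $s=(x-q_n)^{1/3}\ne0$ and $t=(y-q_n)^{1/3}$. Then
$$\frac{t-s}{y-x}=\frac1{t^2+ts+s^2}\le\frac4{3s^2}.$$
Thus each difference quotient is at most four times the corresponding term of $g(x)$. Dominated convergence gives $h'(x)=g(x)$. ∎

*Proof of Theorem 1.* Take $h$ and $G$ from Lemma 4. PFA, applied to the countable poset of rational intervals, implies that any $\aleph_1$ dense open sets of reals have a common point. Choose $t\in\bigcap_{e\in E}(G-e)$. Replacing $h(x)$ by $h(x+t)$ and $G$ by $G-t$, we may assume $E\subseteq G$.

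Apply Theorem 2 with
$$F=\mathbb R\setminus G,\qquad Y_e=D-h(e),$$
and put $k=h+u$. Then $k(E)\subseteq D$. Since $k$ is continuous and $k(y)-k(x)\ge y-x$ for $x<y$, it is an increasing homeomorphism of $\mathbb R$.

On $G$ we have $k'=+\infty$, because $u$ is increasing. Off $G$ we have $k'=h'$, because $u'=0$ there. Hence $f=k^{-1}$ is differentiable everywhere, with
$$f'(k(x))=1/h'(x)\in[0,1],$$
where $1/\infty=0$. The set $D^*=k(E)\subseteq D$ is $\aleph_1$-dense, and $f(D^*)=E$. Finally, $f'=0$ on $D^*$ because $E\subseteq G$. ∎

## 3. Proof of Theorem 2

Fix $E$, $F$ and $(Y_e)_{e\in E}$. In §3.1 and §3.2 we assume CH instead of PFA and construct a ccc poset. We apply PFA in §3.3.

### 3.1. Choosing the allowed values

Call points $(x,y)$ and $(x',y')$ *concordant* if $(x-x')(y-y')>0$. This is an open condition on the pair of points.

**Lemma 5 (CH).** *There is $X\subseteq E\times\mathbb R$ such that:*

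1. *each section $X_e=\{y:(e,y)\in X\}$ is a countable subset of $Y_e$, dense in $\mathbb R$;*
2. *if $p^\xi=(p^\xi_1,\dots,p^\xi_n)$ is a tuple of $n$ distinct points of $X$ for each $\xi<\omega_1$, then there are $\xi\ne\eta$ such that, for every $i$, the points $p_i^\xi,p_i^\eta$ are equal or concordant.*

*Proof.* List without repetition all pairs of a point of $E$ and a rational interval as $(e_\alpha,J_\alpha)$, $\alpha<\omega_1$. By CH, list all closed subsets of the spaces $\mathbb R^m$, $m\ge1$, as $C_\beta$, $\beta<\omega_1$. Recursively choose $y_\alpha\in Y_{e_\alpha}\cap J_\alpha$ so that
$$\{y:(s,y)\in C_\beta\}\ne\{y_\alpha\}\tag{1}$$
whenever $\beta\le\alpha$ and $s$ is a finite sequence from $\{e_\gamma:\gamma\le\alpha\}\cup\{y_\gamma:\gamma<\alpha\}$. This is possible because only countably many values are excluded.

Put $X=\{(e_\alpha,y_\alpha):\alpha<\omega_1\}$. The first property is clear. The *index* of a point of $X$ is the least $\alpha$ at which it appears.

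Now let $(p^\xi)$ be given. The sections of $X$ are countable. So after passing to an uncountable subfamily, for each $i$ the points $p_i^\xi$ are either all equal or have pairwise distinct abscissae. Delete the positions of the first kind. For families with only positions of the second kind, we show by induction on $n$ that there are $\xi\ne\eta$ with $p^\xi,p^\eta$ concordant in every position. The case $n=0$ is trivial.

Let $n\ge1$. Thinning out and permuting positions, assume that the last point of each $p^\xi$ has the largest index, $\alpha(\xi)$. Write $p^\xi=(s^\xi,y_{\alpha(\xi)})$ with $s^\xi\in\mathbb R^{2n-1}$. Let $C_\beta$ be the closure of the family in $\mathbb R^{2n}$.

The ordinals $\alpha(\xi)$ are distinct, so all but countably many are at least $\beta$. For these $\xi$, the section $\{y:(s^\xi,y)\in C_\beta\}$ contains $y_{\alpha(\xi)}$ and, by (1), another point. Hence there is a rational $r$ such that, for uncountably many $\xi$, this section has points on both sides of $r$.

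By induction, two of these tuples, $p^\xi$ and $p^\eta$, are concordant in the first $n-1$ positions. By symmetry assume $e_{\alpha(\xi)}<e_{\alpha(\eta)}$. Choose $y<r<y'$ with $(s^\xi,y),(s^\eta,y')\in C_\beta$. These two members of $C_\beta$ are concordant in all $n$ positions. Since concordance is open and the family is dense in $C_\beta$, the same holds for two members of the family, which are necessarily distinct. ∎

### 3.2. The poset

Write $F=\bigcup_{n<\omega}F_n$ with each $F_n$ closed. Define continuous functions $w_n:E\to[0,\infty)$ by
$$w_n(t)=\operatorname{dist}(t,F_n)^{-2},$$
with $w_n=0$ if $F_n$ is empty. A *weight* is a finite linear combination of the $w_n$ with nonnegative rational coefficients. There are countably many weights.

For a weight $w$ and $a\le b$ in $E$, put
$$m_w(a,b)=\inf\{w(t):t\in E\cap[a,b]\}.$$
This is continuous in $(a,b)$, including where $a=b$. Indeed, if each endpoint moves within an interval on which $w$ varies by less than $\varepsilon$, the infimum changes by at most $\varepsilon$.

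Call a list of points $z_i=(a_i,y_i)\in E\times\mathbb R$ *monotone* if $a_1\le\dots\le a_N$ and $y_1\le\dots\le y_N$. Its *lower sum* is
$$S_w(z_1,\dots,z_N)=\sum_{i=1}^{N-1}m_w(a_i,a_{i+1})\,(y_{i+1}-y_i).$$
For fixed $w$ and $N$ this is continuous on monotone lists. Repeating an entry does not change it. For a finite increasing function $\sigma\subseteq E\times\mathbb R$, define $S_w(\sigma)$ by listing its graph from left to right.

**Definition.** With $X$ as in Lemma 5, let $\mathbb P$ consist of the pairs $(\sigma,w)$ such that $\sigma\subseteq X$ is a finite increasing function, $w$ is a weight, and
$$S_w(\sigma)<1.$$
A condition $(\sigma',w')$ extends $(\sigma,w)$ if $\sigma'\supseteq\sigma$ and $w'\ge w$ pointwise.

**Lemma 6.** *$\mathbb P$ is ccc.*

*Proof.* Let $(\sigma,w)\in\mathbb P$, and list $\sigma$ from left to right as $z_1,\dots,z_N$. By continuity of $S_w$ at $(z_1,z_1,\dots,z_N,z_N)$, there are rational open rectangles $B_i\ni z_i$ such that:

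- $B_{i+1}$ lies strictly above and to the right of $B_i$;
- $S_w<1$ on every monotone list in $B_1\times B_1\times\dots\times B_N\times B_N$.

Among any $\aleph_1$ conditions, uncountably many have the same $w,N,B_1,\dots,B_N$. Lemma 5 gives two of them, $(\sigma,w)$ and $(\sigma',w)$, whose points in each $B_i$ are equal or concordant. Then $\sigma\cup\sigma'$ is an increasing function. Listing the common points twice shows that $S_w(\sigma\cup\sigma')<1$. So $(\sigma\cup\sigma',w)$ is a common extension. ∎

**Lemma 7.** *For each $e\in E$, each $n<\omega$, all $c<d$ in $E$, and each rational interval $J$, each of the following requirements on $(\sigma,w)$ defines a dense subset of $\mathbb P$.*

- **(R1)** *$e\in\operatorname{dom}\sigma$.*
- **(R2)** *$w\ge rw_n$ for some $r>0$.*
- **(R3)** *$c,d\in\operatorname{dom}\sigma$, and if $J\subseteq(\sigma(c),\sigma(d))$ then $J$ meets $\operatorname{ran}\sigma$.*

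*Proof.* Fix $(\sigma,w)\in\mathbb P$. It suffices to meet each requirement while raising the lower sum by an arbitrarily small amount.

(R1) Assume $e\notin\operatorname{dom}\sigma$. We add a point $(e,y)$ with $y$ in the dense set $X_e$. If $\sigma$ is empty, any such $y$ works. If $e$ is to the right of $\operatorname{dom}\sigma$, take $y$ just above the largest value of $\sigma$, so that the one new term is small. The left side is symmetric.

Otherwise $a<e<b$ for consecutive $a,b\in\operatorname{dom}\sigma$. Adding $(e,y)$ with $\sigma(a)<y<\sigma(b)$ replaces the term $m_w(a,b)(\sigma(b)-\sigma(a))$ by
$$m_w(a,e)\,(y-\sigma(a))+m_w(e,b)\,(\sigma(b)-y).\tag{2}$$
One of $m_w(a,e)$ and $m_w(e,b)$ equals $m_w(a,b)$. In the first case (2) tends to the old term as $y\uparrow\sigma(b)$. In the second it does so as $y\downarrow\sigma(a)$.

(R2) For $a\le b$ in $E$ and every $t\in E\cap[a,b]$,
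$$m_w(a,b)\le m_{w+rw_n}(a,b)\le w(t)+rw_n(t).$$
Hence $m_{w+rw_n}(a,b)\to m_w(a,b)$ as $r\downarrow0$. So $(\sigma,w+rw_n)$ is a condition for all small rational $r>0$.

(R3) By (R1), assume $c,d\in\operatorname{dom}\sigma$. If the requirement still fails, then $J\subseteq(\sigma(a),\sigma(b))$ for some consecutive $a,b\in\operatorname{dom}\sigma$. Let $\varepsilon>0$. Since $E$ is dense and $w$ is continuous, there is $e\in E\cap(a,b)$ with $w(e)<m_w(a,b)+\varepsilon$. Add $(e,y)$ for any $y\in X_e\cap J$. Then (2) is at most $w(e)(\sigma(b)-\sigma(a))$, so the sum rises by less than $\varepsilon(\sigma(b)-\sigma(a))$. ∎

### 3.3. Applying PFA

Now assume PFA. Let $\mathrm{Col}$ be the countably closed poset of countable partial functions from $\omega_1$ to $\mathbb R$. It adds no reals, preserves $\omega_1$, and forces CH. The hypotheses on $E$, $F$ and the $Y_e$ therefore persist in its extension, and the weights and lower sums are unchanged. Let $\dot{\mathbb P}$ name the poset of §3.2 built there. By Lemma 6, $\mathrm{Col}*\dot{\mathbb P}$ is proper.

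Every condition of $\mathbb P$ is a ground-model object. So the pairs $(q,\check p)$ with $q\Vdash\check p\in\dot{\mathbb P}$ form a dense suborder of $\mathrm{Col}*\dot{\mathbb P}$, which is proper and is ordered coordinatewise. Each of the $\aleph_1$ requirements of Lemma 7, imposed on $p$, defines a dense subset of this suborder.

Take a filter meeting all these sets, and let $\mathcal H$ be the set of its second coordinates $p=(\sigma,w)$. Any two members of $\mathcal H$ have a common extension in $\mathcal H$, and every requirement is met by some member.

By (R1), the union of the functions $\sigma$ occurring in $\mathcal H$ is an increasing function $u_0:E\to\mathbb R$ with $u_0(e)\in Y_e$ for all $e$. Since $E$ is dense,
$$u(x)=\sup\{u_0(e):e\in E,\ e\le x\}$$
is an increasing extension of $u_0$ to $\mathbb R$.

*The function $u$ is continuous.* Suppose it jumps at $x$, and take $c<x<d$ with $c,d\in E$. Then some rational interval $J\subseteq(u(c),u(d))$ misses the range of $u$. This contradicts (R3).

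*The derivative of $u$ vanishes on $F$.* Let $x\in F_n$. By (R2), fix $r>0$ such that some member of $\mathcal H$ has weight at least $rw_n$. Given $a<x<b$ with $a,b\in E$, there is then $(\sigma,w)\in\mathcal H$ with $a,b\in\operatorname{dom}\sigma$ and $w\ge rw_n$.

Every point of $[a,b]$ is within $b-a$ of $F_n$, so $w\ge r(b-a)^{-2}$ on $E\cap[a,b]$. Keeping only the terms of the lower sum between $a$ and $b$ gives
$$\frac{r\,(u(b)-u(a))}{(b-a)^2}\le S_w(\sigma)<1.$$
For $y\ne x$, let $a\uparrow\min(x,y)$ and $b\downarrow\max(x,y)$ through $E$. We obtain
$$|u(y)-u(x)|\le (y-x)^2/r.$$
Hence $u'(x)=0$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. One cannot require $D^*=D$

We apply the pressing-down lemma to a sequence in which each real smoothly codes all the earlier ones. Such a sequence is essentially constructed in [7, §2]. We include a direct construction, which needs no extension theorem for smooth functions.

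**Lemma 8 (ZFC).** *There are reals $x_\alpha$ $(\alpha<\omega_1)$, distinct modulo $\mathbb Q$, and a countable family $\Phi\subseteq C^\infty(\mathbb R)$ such that, whenever $\alpha<\beta$, some $\varphi\in\Phi$ satisfies $\varphi(x_\beta)=x_\alpha$ and $\varphi'(x_\beta)=0$.*

Adding the identity to $\Phi$ also recovers [7, Theorem 1.2]: the square of some set of size $\aleph_1$ is covered by countably many $C^\infty$ graphs and their inverses.

*Proof.* Let $T$ be the uncountable set of sequences $a\in\omega^\omega$ with $a(n)<2^n$ for all $n$ and $\log(1+a(n))=o(n)$. Put
$$\varepsilon_n=2^{-(n+2)!},\qquad x(a)=\sum_n a(n)\varepsilon_n.$$
For $j<n$ the ratio $\varepsilon_j/\varepsilon_n$ is a multiple of $2^n$, and for $j>n$ it is at most $4^{-j-1}$. Therefore
$$x(a)/\varepsilon_n\in a(n)+[0,\tfrac14]+2^n\mathbb Z.\tag{3}$$
In particular $a\mapsto x(a)$ is injective, so $Z=\{x(a):a\in T\}$ is uncountable.

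Iterating Cantor's pairing function, and pairing the result with the length, gives an injective coding $\langle m_0,\dots,m_{\ell-1}\rangle\in\omega$ of nonempty finite sequences. For each fixed $\ell$ it is a polynomial. Let $\pi_i(m)\le m$ be the $i$th entry of the sequence coded by $m$, or $0$ if there is no such entry.

Fix a $C^\infty$ function $\chi$ supported in $(-\frac12,\frac12)$ and equal to $1$ on a neighbourhood of $[0,\frac14]$. Define
$$\varphi_i(t)=\sum_n\varepsilon_{n+1}\sum_{m\in\mathbb Z}\pi_i(m\bmod 2^n)\,\chi(t/\varepsilon_n-m).$$
The bumps in each inner sum have disjoint supports. So the $j$th derivative of the $n$th summand is bounded by $2^n\varepsilon_{n+1}\varepsilon_n^{-j}\|\chi^{(j)}\|_\infty$. This is summable in $n$ because $\varepsilon_{n+1}=\varepsilon_n^{n+3}$. Thus $\varphi_i$ is $C^\infty$ and can be differentiated termwise. By (3), for $b\in T$,
$$\varphi_i(x(b))=\sum_n\pi_i(b(n))\,\varepsilon_{n+1},\qquad\varphi_i'(x(b))=0.\tag{4}$$
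Let $\Phi=\{\varphi_i+q:i<\omega,\ q\in\mathbb Q\}$. Say that $z$ *codes* $y$ if $y=\varphi(z)$ for some $\varphi\in\Phi$.

We claim that any countably many points $x(a_0),x(a_1),\dots$ of $Z$ are coded by a single point of $Z$. Put
$$b_\ell(n)=\langle a_0(n+1),\dots,a_{\ell-1}(n+1)\rangle.$$
For each $\ell\ge1$ we have $\log(1+b_\ell(n))=o(n)$. Let $\ell(n)$ be the largest $\ell\in\{1,\dots,n\}$ with $b_\ell(n)<2^{n/\ell}$, and set $b(n)=b_{\ell(n)}(n)$. If there is no such $\ell$, set $b(n)=0$.

Then $\ell(n)\to\infty$. Hence $b\in T$, and for each $i$ we have $\pi_i(b(n))=a_i(n+1)$ for all large $n$. By (4), $x(a_i)-\varphi_i(x(b))$ is rational. This proves the claim.

Now choose $x_\beta\in Z$ recursively. The countable set $A=\bigcup_{\alpha<\beta}(x_\alpha+\mathbb Q)$ codes only countably many reals, so some $z\in Z$ is coded by no point of $A$. By the claim, take $x_\beta\in Z$ coding $z$ and all $x_\alpha$ with $\alpha<\beta$. Then $x_\beta\notin A$, and the derivative condition holds by (4). ∎

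*Proof of Theorem 3.* With $x_\alpha$ and $\Phi$ as in Lemma 8, let
$$D=\bigcup_{\alpha\text{ even}}(x_\alpha+\mathbb Q),\qquad E=\bigcup_{\alpha\text{ odd}}(x_\alpha+\mathbb Q).$$
Both sets are $\aleph_1$-dense. Suppose $f$ is a differentiable injection with $f(D)\subseteq E$.

Limit ordinals are even. So for each limit $\delta<\omega_1$ we can write $f(x_\delta)=x_{\beta(\delta)}+q_\delta$, with $\beta(\delta)$ odd and $q_\delta\in\mathbb Q$. Then $\beta(\delta)\ne\delta$, and $\delta\mapsto\beta(\delta)$ is countable-to-one because $f$ is injective. By Fodor's lemma, a regressive function on a stationary subset of $\omega_1$ is constant on a stationary set. So $\{\delta:\beta(\delta)<\delta\}$ is nonstationary, and $\beta(\delta)>\delta$ for uncountably many $\delta$.

Since $\Phi\times\mathbb Q$ is countable, there are $\varphi\in\Phi$, $q\in\mathbb Q$ and an uncountable $U\subseteq D$ such that
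$$\varphi(f(x)-q)=x\quad\text{and}\quad\varphi'(f(x)-q)=0\qquad(x\in U).$$
Choose $x\in U$ that is an accumulation point of $U$. By the chain rule, $t\mapsto\varphi(f(t)-q)$ has derivative $0$ at $x$. But this function is the identity on $U$, so its derivative at $x$ is $1$, a contradiction. ∎
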